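\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[pdfborder={0 0 0}]{hyperref}

\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=*}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Observation}[Theorem]{Observation}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Doubly exponential regularity of powers of (parity) binomial edge ideals}
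\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine how large the Castelnuovo--Mumford regularity of powers of binomial edge ideals can be. For a graph $G$ on $n$ vertices, it is known that $\reg(S/J_G)<n$. We construct connected bipartite graphs of maximum degree four with $\reg(S/J_G^t)\ge 2t+2^{2^{\varepsilon n}}$ for all $t\ge n/6$. This is optimal up to the value of the constant $\varepsilon>0$. The construction encodes an arbitrary system of equations with integer coefficients, and it also shows that every variety over $\mathbb{Q}$ is stably birational to an embedded component of some $J_G^t$. Both results hold for parity binomial edge ideals as well. As a further application, we show that the regularity of the symbolic powers of $J_G$ can grow with arbitrarily large slope.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Castelnuovo--Mumford regularity of powers of ideals that come from graphs. By the theorem of Cutkosky, Herzog and Trung \cite{CHT} and Kodiyalam \cite{Kod}, if a nonzero ideal $I$ of a polynomial ring is generated by quadrics, then $\reg(I^t)-2t$ is constant for $t\gg0$. When $I$ is attached to a graph, one would like to compute this constant, or at least to bound it, in terms of the graph. For monomial edge ideals this has been very successful. For instance, Banerjee et al.\ showed in \cite{BBH} that $\reg(I^t)-2t$ is always less than the matching number.

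Let $G$ be a simple graph on $n$ vertices, let $\kappa$ be a field, and put $S=\kappa[x_v,y_v: v\in V(G)]$. The \emph{binomial edge ideal} of Herzog et al.\ \cite{HHHKR} and Ohtani \cite{Oh} and the \emph{parity binomial edge ideal} of Kahle et al.\ \cite{KST} are
\[
J_G\coloneqq(x_uy_v-x_vy_u:\{u,v\}\in E(G))\quad\text{and}\quad \calI_G\coloneqq(x_ux_v-y_uy_v:\{u,v\}\in E(G)).
\]
The ideal $J_G$ itself is very well behaved. It is radical, and its components are products of generic determinantal varieties \cite{HHHKR}. All of its initial ideals are squarefree \cite{CDG}, and Matsuda and Murai \cite{MaMu} proved that $\reg(S/J_G)\le n-1$.

The study of the regularity of its powers was begun by Jayanthan et al.\ in \cite{JKS}. They proved that $\reg(S/J_G^t)\ge 2t+\ell(G)-2$, where $\ell(G)$ is the maximum length of an induced path, and they settled the cases of cycles, stars and balloon graphs. Ene et al.\ treated closed graphs in \cite{ERT}. Shen and Zhu \cite{SZ}, whose paper is our starting point, found $\reg(S/J_G^t)$ for $t\ge2$ whenever $G$ is connected and $J_G$ is an almost complete intersection, and they did the same for $\calI_G$ apart from one family. See also \cite{SZ2} for generalized binomial edge ideals of paths, and \cite{ANS} for associated primes of powers in the setting of $d$-sequences. All these formulas for $J_G$ satisfy $\reg(S/J_G^t)\le 2t+n-3$, which is the natural extension of the Matsuda--Murai bound. To our knowledge, however, neither a bound of this kind nor an obstruction to one has been found for arbitrary graphs.

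We show that the general case is completely different from these examples. Write
\[
\reg(S/J_G^t)=2t+e(G)\qquad\text{for } t\gg0.
\]
Our main result (Theorems \ref{thm:lower} and \ref{thm:upper}) says that, over every field,
\[
\max\{e(G): |V(G)|=n\}=2^{2^{\Theta(n)}}.
\]
The upper bound is a standard consequence of Gr\"obner basis theory, and the new part is the lower bound. It is attained by connected bipartite graphs of maximum degree four, and it is already in force for $t\ge n/6$. Hence $\reg(S/J_G^t)$ is not bounded by any polynomial in $n$ and $t$, nor even by the exponential of one. In particular, $e(G)$ admits no general upper bound that is polynomial in the numbers of vertices, edges, paths, cycles or cliques of $G$.

The reason is a universality phenomenon in the spirit of Mn\"ev \cite{Mn} and Vakil \cite{Va}. To a system of $r$ equations of the form $a+b=c+d$ or $ab=cd$ we attach a graph on $56r$ vertices. After a localization, the coordinate ring of the system appears as a graded piece of a quotient of consecutive powers of the binomial edge ideal. Each equation is carried by a small subgraph with four perfect matchings. These matchings give four bilinear forms, which become linearly dependent when three pairs of points of the projective line are in involution. Involutions are von Staudt's classical device for adding and multiplying points of a line. Applied to the equations of Mayr and Meyer \cite{MM}, the construction gives the lower bound above. Applied to the equations of an arbitrary variety over the prime field, it gives an embedded component of $J_G^t$ that is stably birational to this variety (Corollary \ref{cor:murphy}).

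The same localization also applies to symbolic powers. For monomial edge ideals, $\reg(I^{(t)})/t$ tends to $2$ by \cite{DHNT}, and a proof of Minh's conjecture $\reg(I^{(t)})=\reg(I^t)$ was recently given in \cite{CH}. Belotserkovskiy et al.\ \cite{BLRT} studied the limit of $\reg(J_G^{(t)})/t$ and showed that it is $2$ for closed graphs. We prove that this ratio can stay above any prescribed number (Theorem \ref{thm:symbolic}).

The paper proceeds as follows. Section 2 fixes the terminology and states the two external results on which we rely. In Section 3, we describe a localization of $J_G$ and explain how to recover information on $J_G^t$ from it. In Section 4, we construct the graph of a system of equations and prove the universality theorems. In Section 5, we deduce the doubly exponential bounds for binomial and parity binomial edge ideals. Section 6 deals with symbolic powers.

\section{Preliminaries}

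Throughout, $\kappa$ is an arbitrary field. All graphs are finite and simple, and we only consider $J_G$ and $\calI_G$ when $G$ has an edge.

\subsection{Labeled graphs and their anchorings}

A \emph{matching} is a set of pairwise disjoint edges. It is \emph{perfect} if it covers all vertices. We allow a path to consist of a single vertex.

\begin{Definition}
A \emph{labeled graph} is a graph $H$ together with a partition $V(H)=U\sqcup W$ and a map $\lambda$ from $W$ onto a set $\Lambda$ that contains two special symbols $0$ and $\infty$. We call $\lambda(a)$ the \emph{label} of $a\in W$, and the vertices in $U$ are \emph{unlabeled}.

An \emph{anchoring} of $H$ is a graph $G$ obtained from the disjoint union of $H$ and paths $\Gamma_\alpha$, $\alpha\in\Lambda$, by joining each $a\in W$ to exactly one vertex of $\Gamma_{\lambda(a)}$. The paths $\Gamma_\alpha$ are the \emph{anchors}.
\end{Definition}

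\subsection{Facts from commutative algebra}

For a finitely generated graded module $M$ over a standard graded polynomial ring, let $d_i(M)$ be the largest $j$ with $\beta_{i,j}(M)\neq0$, or $-\infty$ if there is none. Then $\reg(M)=\max_i\{d_i(M)-i\}$.

We also need gradings that are not positive. Let $T$ be a polynomial ring over $\kappa$ whose variables have integer \emph{weights} of arbitrary sign, and regard $\kappa$ as the quotient of $T$ by its variables. For a finitely generated weight-graded $T$-module $M$, let $\tau_i^T(M)$ be the largest weight that occurs in $\Tor_i^T(M,\kappa)$, or $-\infty$ if this module is zero.

\begin{Observation}\label{obs:tor}
If $M$ has a weight-graded free resolution whose $i$-th term has a basis in weights at most $d$, then $\tau_i^T(M)\le d$. The resolution need not be minimal, since any free resolution computes $\Tor$.
\end{Observation}

The following two results are used only in Section 5.

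\begin{Lemma}[{Mayr and Meyer \cite[Lemmas 6 and 8]{MM}}]\label{lem:MM}
There is a constant $C\ge2$ with the following property. For each $k\ge1$, there is a presentation of a commutative monoid by at most $Ck$ letters and at most $Ck$ relations, each of which equates two words of length at most $C$. Among the letters are $\mathsf S,\mathsf F,\mathsf C,\mathsf B$, and exactly one commutative word containing $\mathsf F$ is equivalent to $\mathsf{SC}$, namely $\mathsf{FCB}^{2^{2^k}}$.
\end{Lemma}

\begin{Lemma}[{Mayr and Ritscher \cite{MR}}]\label{lem:MR}
Consider an ideal of dimension $\rho$ in a polynomial ring in $N$ variables over an infinite field, generated by polynomials of degree at most $d$, where $d\ge2$. For every monomial order, its reduced Gr\"obner basis has degree at most $d^{N^{O(1)}2^{O(\rho)}}$, with absolute implied constants.
\end{Lemma}

\section{Binomial edge ideals of anchored graphs}

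In this section, $H$ is a labeled graph and $G$ is an anchoring of $H$. Think of $(x_v,y_v)$ as a vector in the plane, so that $J_G$ says that adjacent vectors are parallel. Where the vectors on the anchors are nonzero, each anchor determines a direction, and each labeled vertex contributes only a scalar. This leads to the following ideal.

Put $z_0\coloneqq0$ and
\[
R\coloneqq\kappa[z_\alpha:\alpha\in\Lambda\setminus\{0,\infty\}][s_a:a\in W][x_v,y_v:v\in U].
\]
Let $p(v)=(x_v,y_v)$ for $v\in U$. For $a\in W$, let $p(a)=s_a(z_{\lambda(a)},1)$ if $\lambda(a)\ne\infty$, and $p(a)=s_a(1,0)$ if $\lambda(a)=\infty$. The \emph{local ideal} of $H$ is
\[
L\coloneqq\bigl(\det(p(q),p(q')):\{q,q'\}\in E(H)\bigr)\subset R.
\]
We take one more variable $u_e$ for each edge $e\in E(G)\setminus E(H)$, write $\mathbf u$ for the family of these variables, and set
\[
R'\coloneqq R[\mathbf u],\qquad K\coloneqq LR'+(\mathbf u).
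\]

Two gradings will be used. The \emph{vertex degree} takes values in $\mathbb Z^{V(H)}$. In both $S$ and $R$, a variable $x_q$, $y_q$ or $s_q$ with $q\in V(H)$ has as its degree the unit vector $\mathbf e_q$, and the other variables have degree zero. The \emph{weight} takes values in $\mathbb Z$. In $R$, the variables $z_\alpha$ and $x_v$ have weight $1$, while $s_a$ and $y_v$ have weight $0$. In $S$, the variables $x_v,y_v$ have weights $0,-1$ if $v\in V(\Gamma_\infty)\cup\lambda^{-1}(\infty)$, and weights $1,0$ otherwise. The ideals $J_G$ and $L$ are homogeneous for both gradings.

\begin{Lemma}\label{lem:local}
There are a localization $\widetilde S$ of $S$, a localization $D$ of a polynomial ring over $\kappa$, an isomorphism $\widetilde S\cong D\otimes_\kappa R'$ and a $\kappa$-algebra map $D\to\kappa$ with the following properties.
\begin{enumerate}
\item The ideal $J_G\widetilde S$ corresponds to $D\otimes_\kappa K$.
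\item The induced map $\varphi\colon S\to R'$ preserves both gradings, for suitable degrees of the variables $u_e$. If $e$ is an edge of an anchor, then $u_e$ has vertex degree $0$. If $e$ joins $a\in W$ to its anchor, then $u_e$ has vertex degree $\mathbf e_a$, and it has weight $1$ when $\lambda(a)\neq\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose a vertex $o_\alpha$ on each $\Gamma_\alpha$, and write $\xi_v=(x_v,y_v)$. After inverting $\Delta=\det(\xi_{o_\infty},\xi_{o_0})$, we can write $\xi_v=x'_v\xi_{o_\infty}+y'_v\xi_{o_0}$. Put $\theta_v=x'_v$ for $v$ on $\Gamma_\infty$, put $\theta_v=y'_v$ for $v$ on the other anchors, and put $\theta_v=1$ for $v\in V(H)$. Let $\widetilde S$ be obtained by also inverting all $\theta_v$, and set
\[
(\bar x_v,\bar y_v)\coloneqq\theta_v^{-1}(x'_v,y'_v).
\]
Then $\bar x_v=1$ on $\Gamma_\infty$, $\bar y_v=1$ on the other anchors, and $\bar y_{o_\infty}=\bar x_{o_0}=0$. The remaining $\bar x_v,\bar y_v$ are the variables of a polynomial ring $\bar R$. We have $\widetilde S=D\otimes_\kappa\bar R$, where $D$ is generated by the entries of $\xi_{o_\infty}$ and $\xi_{o_0}$, by $\Delta^{-1}$, and by the elements $\theta_v^{\pm1}$. Let $D\to\kappa$ send $\xi_{o_\infty},\xi_{o_0}$ to $(1,0),(0,1)$ and every $\theta_v$ to $1$. Then $\varphi(x_v)=\bar x_v$ and $\varphi(y_v)=\bar y_v$. The variables of $S$ that are sent to $1$ have weight and vertex degree zero, so $\bar R$ inherits both gradings.

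For an edge $e=\{v,v'\}$, put $\bar f_e=\bar x_v\bar y_{v'}-\bar x_{v'}\bar y_v$. Since $\det(\xi_v,\xi_{v'})=\Delta\theta_v\theta_{v'}\bar f_e$, the elements $\bar f_e$ generate $J_G\widetilde S$. It remains to identify $\bar R$ with $R'$. Put $z_\alpha=\bar x_{o_\alpha}$ for $\alpha\neq\infty$. Put $s_a=\bar y_a$ if $\lambda(a)\ne\infty$, and $s_a=\bar x_a$ otherwise. Use $\bar x_v,\bar y_v$ as the variables of $v\in U$, and put $u_e=\bar f_e$ for $e\notin E(H)$. Up to sign, the element $u_e$ is as follows:
\[
\begin{array}{c|cc}
 & e=\{v,v'\}\text{ lies on }\Gamma_\alpha & e=\{a,v\}\text{ joins }a\text{ to }\Gamma_\alpha\\ \hline
\alpha\ne\infty & \bar x_v-\bar x_{v'} & \bar x_a-\bar x_vs_a\\
\alpha=\infty & \bar y_v-\bar y_{v'} & \bar y_a-\bar y_vs_a
\end{array}
\]
As the anchors are paths, this is a triangular change of variables, and the new variables are homogeneous of the stated degrees. Thus $\bar R=R'$. Modulo $(\mathbf u)$, we have $(\bar x_q,\bar y_q)=p(q)$ for every $q\in V(H)$. Hence the elements $\bar f_e$ generate $K$.
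\end{proof}

We now show that a single quotient of consecutive powers of $L$ leaves its mark on all higher powers of $J_G$. The proof uses the usual decomposition of powers of a sum of ideals in disjoint variables; compare \cite{HTT}.

\begin{Theorem}\label{thm:transfer}
Let $t>\nu\ge0$ and $M=L^\nu/L^{\nu+1}$.
\begin{enumerate}
\item For all $i$, we have $d_i(J_G^t)\ge 2t-\nu+\tau_i^R(M)$.
\item If $Q$ is an associated prime of $M$, then the contraction $P$ of $D\otimes_\kappa(QR'+(\mathbf u))$ to $S$ is an associated prime of $S/J_G^t$. The field $\Frac(S/P)$ is purely transcendental over $\Frac(R/Q)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Let $\mathbb F$ be the minimal free resolution of $J_G^t$ over $S$. It is graded by the degrees at all vertices of $G$, by the total degree in the $x$'s, and by the total degree in the $y$'s. Every element of $J_G^t$ has $y$-degree at least $t$, and hence so does every basis element of $\mathbb F$. The weight of a basis element is at most its $x$-degree. Therefore $\mathbb F_i$ has a basis in weights at most $d_i(J_G^t)-t$.

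By Lemma \ref{lem:local}, the complex $\mathbb F\otimes_S\widetilde S$ resolves $D\otimes_\kappa K^t$. All of these modules are free over $D$, so exactness is preserved by $-\otimes_D\kappa$. Thus $\mathbb F\otimes_SR'$ is a weight-graded free resolution of $K^t$, and Observation \ref{obs:tor} gives
\begin{equation}\label{eq:first}
\tau_i^{R'}(K^t)\le d_i(J_G^t)-t.
\end{equation}

Next, grade $R'$ by the exponents of the variables $\mathbf u$. We have
\begin{equation}\label{eq:decomp}
K^t=\bigoplus_{\mathbf b}\mathbf u^{\mathbf b}L^{t-|\mathbf b|},
\end{equation}
where $L^j=R$ for $j\le0$. Choose a variable $u=u_e$ of weight $1$, which exists since some vertex has label $0$. In the multidegree of $u^{t-\nu}$, the Koszul complex of $\mathbf u$ with coefficients in $K^t$ has only two nonzero terms. It is the inclusion $L^{\nu+1}\hookrightarrow L^\nu$, with all weights raised by $t-\nu$. After tensoring with the Koszul complex of the variables of $R$, we see that $\Tor_i^R(M,\kappa)$, with weights raised by $t-\nu$, is a direct summand of $\Tor_i^{R'}(K^t,\kappa)$. Hence $\tau_i^R(M)+t-\nu\le\tau_i^{R'}(K^t)$. Together with \eqref{eq:first}, this proves (a).

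(b) The submodule $K^{t-1}/K^t$ of $R'/K^t$ is killed by $(\mathbf u)$. By \eqref{eq:decomp}, it contains the copy $u^{t-1-\nu}M$ of $M$. So $QR'+(\mathbf u)$ is associated to $R'/K^t$. Since $D$ is a localization of a polynomial ring, the extension of this prime to $\widetilde S$ is prime, and it is associated to $\widetilde S/J_G^t\widetilde S$. Thus $P$ is associated to $S/J_G^t$, and $\Frac(S/P)=\Frac(D\otimes_\kappa R/Q)$.
\end{proof}

\section{Graphs attached to systems of equations}

In this section, $A=\kappa[z_1,\dots,z_N]$ is standard graded and $z_0=0$. An \emph{elementary form} is an expression
\[
z_\alpha+z_\beta-z_\gamma-z_\delta\quad(\text{\emph{additive}})\qquad\text{or}\qquad z_\alpha z_\beta-z_\gamma z_\delta\quad(\text{\emph{multiplicative}})
\]
with indices in $\{0,\dots,N\}$ that need not be distinct. For example, every quadratic monomial is an elementary form. We fix elementary forms $g_1,\dots,g_r$ with $r\ge1$ and put $I=(g_1,\dots,g_r)$. After discarding unused variables, we may assume that each of the indices $1,\dots,N$ occurs.

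\subsection{The construction}

For each $j$, we define a labeled graph $H_j$ on $20$ vertices. It has two unlabeled vertices $v_j$ and $v'_j$. They are joined by an edge and by three paths, each of which has six inner vertices. If $g_j$ has the indices $\alpha,\beta,\gamma,\delta$, then the inner vertices have the following labels, read from $v_j$ to $v_j'$, where $*$ is a new symbol:
\[
\begin{array}{ll}
\text{first path, if $g_j$ is additive:} & \infty,\ 0,\ \infty,\ 0,\ *,\ \infty;\\
\text{first path, if $g_j$ is multiplicative:} & 0,\ \infty,\ 0,\ \infty,\ 0,\ \infty;\\
\text{second path:} & \alpha,\ \infty,\ 0,\ *,\ \infty,\ \beta;\\
\text{third path:} & \gamma,\ \infty,\ 0,\ *,\ \infty,\ \delta.
\end{array}
\]
See Figure \ref{fig:gadget}. Let $H$ be the disjoint union of $H_1,\dots,H_r$. It is bipartite.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[thick,scale=1.05]
\foreach \y in {0,1,2}{
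  \draw (-0.5,0)--(1,\y)--(6,\y)--(7.5,0);
  \foreach \x in {1,...,6}{\fill (\x,\y) circle (.07);}
}
\draw (-0.5,0) to[bend right=18] (7.5,0);
\filldraw[fill=white] (-0.5,0) circle (.09) node[left=2pt]{$v_j$};
\filldraw[fill=white] (7.5,0) circle (.09) node[right=2pt]{$v'_j$};
\foreach \x/\lab in {1/0,2/\infty,3/0,4/\infty,5/0,6/\infty}{\node[above] at (\x,2.05){\small$\lab$};}
\foreach \x/\lab in {1/\alpha,2/\infty,3/0,4/*,5/\infty,6/\beta}{\node[above] at (\x,1.05){\small$\lab$};}
\foreach \x/\lab in {1/\gamma,2/\infty,3/0,4/*,5/\infty,6/\delta}{\node[above] at (\x,0.05){\small$\lab$};}
\end{tikzpicture}
\caption{The labeled graph of $z_\alpha z_\beta-z_\gamma z_\delta$}
\label{fig:gadget}
\end{figure}

\begin{Observation}\label{obs:graph}
For every $n\ge56r$, the graph $H$ has a connected bipartite anchoring with $n$ vertices and maximum degree four. Indeed, if $m_\alpha$ vertices have label $\alpha$, take $\Gamma_\alpha$ with at least $2m_\alpha$ vertices. Since $\sum m_\alpha=18r$, the total number of vertices can be any $n\ge 20r+36r$. Color $H$ and the anchors properly with two colors. Then join the $i$-th vertex of label $\alpha$ to whichever of the vertices in positions $2i-1$ and $2i$ of $\Gamma_\alpha$ has the opposite color. The resulting graph is connected, because every $H_j$ is joined to $\Gamma_\infty$ and every anchor is joined to some $H_j$.
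\end{Observation}

Write $w=z_*$, so that $R=A[w][s_a,x_v,y_v]$, and define the linear forms
\[
\ell_\alpha(X,Y)=X-z_\alpha Y\quad(0\le\alpha\le N),\qquad \ell_\infty(X,Y)=Y.
\]
We abbreviate $\ell_\alpha(x_v,y_v)$ to $\ell_\alpha(v)$. Up to sign, the generators of the local ideal $L$ are
\begin{equation}\label{eq:gens}
\begin{array}{ll}
[v_j,v_j']\coloneqq x_{v_j}y_{v'_j}-x_{v'_j}y_{v_j} & \text{for the edge }\{v_j,v'_j\},\\[2pt]
s_a\ell_{\lambda(a)}(v) & \text{for an edge $\{v,a\}$ with $v\in U$ and $a\in W$},\\[2pt]
s_as_b\ \text{ or }\ ws_as_b & \text{for an edge $\{a,b\}$ with $a,b\in W$}.
\end{array}
\end{equation}
No neighbor of an unlabeled vertex has label $*$. Therefore $L$ is also homogeneous for the degree in $w$. For the rest of this section, we set
\[
\nu\coloneqq9r,\qquad M\coloneqq L^\nu/L^{\nu+1},\qquad \one\coloneqq(1,\dots,1)\in\mathbb Z^{V(H)}.
\]

\subsection{Syzygies}

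Our first theorem says that the syzygies of $J_G^t$ are at least as complicated as those of $I$.

\begin{Theorem}\label{thm:syz}
Let $G$ be any anchoring of $H$. For all $t>9r$ and all $i$, we have
\[
d_i(J_G^t)\ge 2t+d_i(A/I)-11r.
\]
In particular, $\reg(S/J_G^t)\ge 2t+\reg(A/I)-11r-1$.
\end{Theorem}

\begin{proof}
The module $M$ is graded by vertex degree, $w$-degree and weight. The sum of the weight and the total vertex degree is a positive grading of $R$. Hence $M$ has a minimal free resolution $\mathbb E$ that respects all these gradings. The basis elements of $\mathbb E_i$ have weight at most $\tau_i^R(M)$, and their vertex degrees and $w$-degrees are nonnegative.

Take the component of $\mathbb E$ of vertex degree $\one$ and $w$-degree $\nu+1$. By Lemma \ref{lem:strand} below, it is a free resolution over $A$ of a copy of $A/I$ whose generator has weight at least $\nu+1$. Its $i$-th term has a basis consisting of basis elements of $\mathbb E_i$ multiplied by monomials in $w,s_a,x_v,y_v$. Such a monomial has at most $\nu+1$ factors $w$ and at most $|U|=2r$ factors $x_v$, so its weight is at most $\nu+1+2r$. On $A$, the weight is the standard degree. Thus Observation \ref{obs:tor} yields
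\[
d_i(A/I)\le\tau_i^R(M)+2r.
\]
The assertion now follows from Theorem \ref{thm:transfer}(a).
\end{proof}

It remains to compute the graded component used above. This is the heart of the paper.

\begin{Lemma}\label{lem:strand}
There is a monomial $\omega$ in the variables $s_a,x_v,y_v$ with the following property. For every $k\ge\nu+1$, the component of $M$ of vertex degree $\one$ and $w$-degree $k$ is generated over $A$ by the class of $w^k\omega$, and it is isomorphic to $A/I$.
\end{Lemma}

\begin{proof}
Let $F_j$ be the free $A$-module of rank four of bilinear forms in $(x_{v_j},y_{v_j})$ and $(x_{v'_j},y_{v'_j})$. After dividing by $w^k\prod_{a\in W}s_a$, we identify the given component of $R$ with
\[
F=F_1\otimes_A\cdots\otimes_AF_r.
\]
A product of the generators \eqref{eq:gens} can have a nonzero multiple in vertex degree $\one$ only if the corresponding edges form a matching of $H$. A product of at most $\nu+1$ generators has $w$-degree at most $k$, so the $w$-degree imposes no further condition.

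The $18$ labeled vertices of $H_j$ are covered by a unique matching with nine edges, which we call the \emph{inner matching}. The union of the inner matchings has $\nu$ edges, and its product is $\pm\prod_a s_a$ times a power of $w$. Hence the component of $L^\nu$ is all of $F$.

A matching with $\nu+1=9r+1$ edges has ten edges in some $H_j$, so it is perfect on $H_j$. The graph $H_j$ has exactly four perfect matchings. One consists of $\{v_j,v'_j\}$ and the inner matching. In each of the others, $v_j$ is matched into one of the three paths. This forces $v'_j$ to be matched into the same path, and it determines the remaining edges. Up to signs and the factors $s_a$ and $w$, the four products are
\begin{equation}\label{eq:four}
[v_j,v'_j],\qquad \ell_\eta(v_j)\ell_\infty(v'_j),\qquad \ell_\alpha(v_j)\ell_\beta(v'_j),\qquad \ell_\gamma(v_j)\ell_\delta(v'_j),
\end{equation}
where $\eta=\infty$ if $g_j$ is additive and $\eta=0$ if $g_j$ is multiplicative. Let $Z_j\subset F_j$ be their span. We have shown that the component of $L^{\nu+1}$ is contained in
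\[
\sum_{j=1}^rF_1\otimes\cdots\otimes Z_j\otimes\cdots\otimes F_r.
\]
Equality holds, since a perfect matching of $H_j$ can be combined with the inner matchings of all the other components of $H$. Therefore the component of $M$ is $\bigotimes_jF_j/Z_j$.

Replacing both vectors by $(X,Y)$ identifies $F_j/A[v_j,v'_j]$ with the module of binary quadratic forms over $A$. The last three elements in \eqref{eq:four} become
\begin{equation}\label{eq:quadrics}
\begin{aligned}
Q_1&=Y^2\ \ (\text{additive case})\quad\text{or}\quad Q_1=XY\ \ (\text{multiplicative case}),\\
Q_2&=X^2-(z_\alpha+z_\beta)XY+z_\alpha z_\beta Y^2,\\
Q_3&=X^2-(z_\gamma+z_\delta)XY+z_\gamma z_\delta Y^2.
\end{aligned}
\end{equation}
In the additive case, the quotient by $Q_1,Q_2$ is free on $XY$, and $Q_3$ maps to $g_jXY$. In the multiplicative case, it is free on $Y^2$, and $Q_3$ maps to $-g_jY^2$. In both cases, $F_j/Z_j\cong A/(g_j)$ is generated by a monomial. Finally, $\bigotimes_jA/(g_j)=A/I$.
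\end{proof}

\subsection{Embedded primes}

The same graded component also produces associated primes.

\begin{Theorem}\label{thm:ass}
Let $G$ be any anchoring of $H$, and let $\fp\ne0$ be an associated prime of $A/I$. Suppose that $z_\alpha z_\beta\notin\fp$ whenever some $g_j$ is the multiplicative form $z_\alpha z_\beta-z_\gamma z_\delta$. Then there is a prime $P\subset S$ which is an embedded prime of $J_G^t$ for all $t>9r$, and for which $\Frac(S/P)$ is purely transcendental over $\Frac(A/\fp)$.
\end{Theorem}

\begin{proof}
Let $B$ be the localization of $A[w]$ at $\fp A[w]$, and let a subscript $B$ denote localization at the same multiplicative set. Let $\mathfrak n\subset R$ be generated by all $s_a,x_v,y_v$. Since $w$ is a unit of $B$, Lemma \ref{lem:strand} shows that the component of $M_B$ of vertex degree $\one$ is $B/IB$. We claim that it is killed by $\mathfrak n$.

It suffices to show, for each $q\in V(H)$, that $L_B^{\nu+1}$ contains the whole component of $R_B$ of vertex degree $\one+\mathbf e_q$. By using the inner matchings on the components of $H$ that do not contain $q$, we reduce to a single graph $H_j$ and to products of ten generators. By Nakayama's lemma, we may work over the residue field of $B$. Over this field, the quadrics $Q_1$ and $Q_2$ in \eqref{eq:quadrics} are coprime; in the multiplicative case this is the hypothesis on $\fp$. There are two cases.

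Suppose first that $q$ is unlabeled. Modulo the multiples of $[v_j,v'_j]$, the component in question is the space of binary cubics. It is spanned by $XQ_1,YQ_1,XQ_2,YQ_2$, which come from perfect matchings.

Suppose next that $q=a_i$, where $v_j,a_1,\dots,a_6,v'_j$ is one of the three paths. By reading the path backwards if necessary, we may assume that $i$ is odd. Modulo $[v_j,v'_j]$, the component is now the space of binary quadrics, and the perfect matchings still provide $Q_1$ and $Q_2$. Take the perfect matchings of the two paths $v_j,a_1,\dots,a_i$ and $a_i,\dots,a_6$, and add the six edges of the inner matching that lie on the other two paths of $H_j$. These ten edges cover $q$ twice, miss $v'_j$, and cover every other vertex once. So they provide $X\ell_{\lambda(a_1)}$ and $Y\ell_{\lambda(a_1)}$. One of $Q_1,Q_2$ is not divisible by $\ell_{\lambda(a_1)}$, and hence we obtain all binary quadrics. This proves the claim.

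Some element of $B/IB$ has annihilator $\fp B$. By the claim, $Q=\fp R+\mathfrak n$ is therefore associated to $M$. Since $R/Q=(A/\fp)[w]$, Theorem \ref{thm:transfer}(b) gives an associated prime $P$ with the required field of fractions. It is embedded because $K\subset\mathfrak nR'+(\mathbf u)\subsetneq QR'+(\mathbf u)$.
\end{proof}

Recall that two varieties are \emph{stably birational} if they become birational after multiplication by suitable affine spaces.

\begin{Corollary}\label{cor:murphy}
Let $X$ be an integral affine variety over $\kappa$ whose ideal is generated by polynomials with integer coefficients. Then there is a connected bipartite graph $G$ of maximum degree four such that, for all large $t$, the ideal $J_G^t$ has an embedded prime whose variety is stably birational to $X$. In particular, if $\kappa=\mathbb Q$ or $\kappa=\mathbb F_p$, then every variety occurs in this way.
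\end{Corollary}

\begin{proof}
Write $\kappa[X]=\kappa[\zeta_1,\dots,\zeta_m]$. Write each defining equation as an equality of two polynomials with nonnegative integer coefficients, and evaluate both sides at $\zeta$ by successive additions and multiplications. Let $\Xi\subset\kappa[X]$ be the finite set consisting of $0$, $1$, the $\zeta_i$ and all values obtained along the way. Take a variable $z_\alpha$ for each nonzero $\alpha\in\Xi$, and one more variable $z'$. Let $I$ be generated by $z'+z_0-z_1-z_0$ and the elementary forms
\[
z_\alpha+z_\beta-z_\gamma-z_0\quad(\alpha+\beta=\gamma),\qquad z_\alpha z_\beta-z_\gamma z_1\quad(\alpha\beta=\gamma\neq0),
\]
where $\alpha,\beta,\gamma\in\Xi$. In $A/(I,z_1-1)$, each step of the above evaluations, started from the $z_{\zeta_i}$, yields the variable indexed by its value in $\kappa[X]$. Hence $\zeta_i\mapsto z_{\zeta_i}$ and $z_\alpha\mapsto\alpha$, $z'\mapsto1$ define mutually inverse isomorphisms between $\kappa[X]$ and $A/(I,z_1-1)$. Since $I$ is homogeneous, $(A/I)_{z_1}\cong\kappa[X][z_1^{\pm1}]$. The kernel $\fp$ of $A\to(A/I)_{z_1}$ is thus a minimal prime of $I$. It contains $z'-z_1$, and it contains no variable. Now apply Theorem \ref{thm:ass} and Observation \ref{obs:graph}.
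\end{proof}

\section{Graphs whose powers have doubly exponential regularity}

In this section, we determine the order of growth of the largest possible value of $\reg(S/J_G^t)-2t$.

\subsection{The lower bound}

\begin{Theorem}\label{thm:lower}
There is a constant $\varepsilon>0$ with the following property. For every field $\kappa$ and every sufficiently large $n$, there is a connected bipartite graph $G$ with $n$ vertices and maximum degree four such that
\[
\reg(S/J_G^t)\ge 2t+2^{2^{\varepsilon n}}\qquad\text{for all } t\ge n/6.
\]
\end{Theorem}

\begin{proof}
Let $C'$ be the constant in Lemma \ref{lem:quadrics} below, and let $I$ be the ideal which that lemma provides for $k=\lfloor n/(56C')\rfloor$. It is generated by $r\le n/56$ elementary forms. Let $G$ be the anchoring on $n$ vertices from Observation \ref{obs:graph}. If $t\ge n/6$, then $t>9r$, and Theorem \ref{thm:syz} gives
\[
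\reg(S/J_G^t)\ge 2t+2^{2^k}/C-11r-3.
\]
Thus any $\varepsilon<1/(56C')$ will do.
\end{proof}

The missing ingredient is essentially known. Bayer and Stillman \cite{BS} derived large regularity from the Mayr--Meyer construction, and Koh \cite{Koh} did so with quadrics. We adapt their argument to obtain generators of the exact shape that we need.

\begin{Lemma}\label{lem:quadrics}
There is a constant $C'$ such that, for all large $k$, some ideal $I\subset A$ generated by at most $C'k$ multiplicative elementary forms satisfies $\reg(A/I)\ge 2^{2^k}/C-2$. Here $C$ is the constant in Lemma \ref{lem:MM}.
\end{Lemma}

\begin{proof}
Put $E=2^{2^k}$ and take the presentation in Lemma \ref{lem:MM}. Order the letters on each side of each relation. For every initial segment of length at least two, introduce a new symbol, together with a relation expressing it as the product of the preceding segment and a letter. This gives a presentation of the same monoid by $O(k)$ relations with at most two symbols on each side. Every symbol stands for a nonempty word of length at most $C$ in the original letters.

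Let $A$ be the polynomial ring in all the symbols and one more variable $h$. Pad both sides of each relation to degree two with powers of $h$, and let $I_0$ be generated by the resulting binomials. The ideals
\[
I_1=I_0+(\mathsf Fh),\qquad I_2=I_1+(\mathsf{SC})
\]
are generated by $O(k)$ multiplicative elementary forms. By homogenizing a derivation of $\mathsf{FCB}^E$ from $\mathsf{SC}$, we see that $\mathfrak b=I_1:\mathsf{SC}$ contains a power of $h$. Hence some minimal homogeneous generator $g$ of $\mathfrak b$, say of degree $d$, involves the monomial $h^d$.

Define a linear map $\chi\colon A\to\kappa$ as follows. A monomial is sent to $1$ if, after deleting $h$, it is equivalent to $\mathsf{SC}$, and it is sent to $0$ otherwise. Then $\chi(I_0)=0$. If $\mu$ is a nonempty word, then $\mathsf{SC}\mu$ is not equivalent to $\mathsf{SC}$, since otherwise $\mathsf{FCB}^E\mu$ would contradict the uniqueness in Lemma \ref{lem:MM}. So $\chi(g\,\mathsf{SC})$ is the coefficient of $h^d$ in $g$, which is nonzero. As $g\,\mathsf{SC}\in I_0+(\mathsf Fh)$, the map $\chi$ is nonzero on some monomial of degree $d+2$ divisible by $\mathsf F$. This monomial must stand for the word $\mathsf{FCB}^E$. Therefore $C(d+2)\ge E$.

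In particular, $d>0$ for large $k$, and $\reg(A/\mathfrak b)\ge d-1$. The exact sequence
\[
0\to(A/\mathfrak b)(-2)\to A/I_1\to A/I_2\to0
\]
gives $d+1\le\max\{\reg(A/I_1),\reg(A/I_2)+1\}$. Hence one of $I_1$ and $I_2$ has the desired property.
\end{proof}

\subsection{The upper bound}

The next theorem shows that Theorem \ref{thm:lower} is optimal up to the value of $\varepsilon$. It combines Lemma \ref{lem:MR} with the standard way of resolving powers through the Rees algebra; see \cite{CHT,Ro}.

\begin{Theorem}\label{thm:upper}
There is a constant $c$ such that $\reg(S/J_G^t)\le 2t+2^{2^{cn}}$ for every graph $G$ on $n$ vertices and every $t\ge1$. Consequently,
\[
\max\{e(G):|V(G)|=n\}=2^{2^{\Theta(n)}}.
\]
\end{Theorem}

\begin{proof}
We may assume that $\kappa$ is infinite. Let $f_1,\dots,f_m$ be the quadrics generating $J_G$, where $m\le n^2$. The ideal $(T_i-\theta f_i:1\le i\le m)$ of $S[\theta,T_1,\dots,T_m]$ has dimension $2n+1$ and generators of degree three. Eliminating $\theta$ gives the defining ideal $\mathcal J\subset S[T_1,\dots,T_m]$ of the Rees algebra of $J_G$. By Lemma \ref{lem:MR}, some initial ideal of $\mathcal J$ is generated in degrees at most $\delta=2^{2^{O(n)}}$.

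Give the variables of $S$ bidegree $(1,0)$ and the $T_i$ bidegree $(0,1)$. By the Taylor resolution and the semicontinuity of Betti numbers, every shift $(a,b)$ in the minimal bigraded resolution of the Rees algebra has $a\le2n\delta$. The component of $T$-degree $t$ of this resolution is a free resolution of $J_G^t(2t)$ over $S$. Hence $\reg(J_G^t)\le2t+2n\delta$. The last assertion follows from this and Theorem \ref{thm:lower}.
\end{proof}

\begin{Remark}
Let $G$ be as in Theorem \ref{thm:lower}, and give $S[T_1,\dots,T_m]$ its standard grading. The last argument shows that the Rees algebra of $J_G$ has regularity at least $2^{2^{\varepsilon n}}$. On the other hand, $m\le2n$, and $\mathcal J$ is a minimal prime of the $m-1$ cubics $f_1T_i-f_iT_1$. So its multiplicity is at most $9^n$ by B\'ezout's inequality. Thus Rees algebras of binomial edge ideals exhibit the phenomenon discovered by McCullough and Peeva \cite{MP}: their regularity is not bounded by any polynomial in their multiplicity.
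\end{Remark}

\subsection{Parity binomial edge ideals}

Since our graphs are bipartite, the results carry over to $\calI_G$.

\begin{Corollary}
Theorems \ref{thm:lower} and \ref{thm:upper} and Corollary \ref{cor:murphy} remain true when $J_G$ is replaced by $\calI_G$.
\end{Corollary}

\begin{proof}
If $G$ is bipartite, then exchanging $x_v$ and $y_v$ for all $v$ in one color class carries $J_G$ to $\calI_G$, as noted in \cite[Corollary 6.2]{BMS}. This transfers Theorem \ref{thm:lower} and Corollary \ref{cor:murphy}. The proof of the upper bound applies to every ideal of $S$ generated by at most $n^2$ quadrics.
\end{proof}

\section{Graphs whose symbolic powers have large slope}

In this last section, we apply Lemma \ref{lem:local} to a labeled graph whose local ideal becomes monomial after a further localization. Recall that the symbolic power $I^{(t)}$ of a radical ideal is the intersection of the primary components of $I^t$ at its minimal primes. For a squarefree monomial ideal, it is the intersection of the $t$-th powers of the minimal primes.

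\begin{Theorem}\label{thm:symbolic}
For every $m\ge1$, there is a connected graph $G$ on $m^2+8m+3$ vertices such that, for all $t\ge1$, the ideal $J_G^{(t)}$ has a minimal generator of degree at least $m^2\lfloor t/(4m-1)\rfloor$. In particular,
\[
\liminf_{t\to\infty}\frac{\reg(J_G^{(t)})}{t}>\frac m4,
\]
and $\reg(J_G^{(t)})-\reg(J_G^t)$ tends to infinity when $m\ge8$.
\end{Theorem}

\begin{proof}
Let $H$ have the vertices $h,a_i,a'_i,a''_i,b_j,b'_j,c_{ij}$ for $1\le i,j\le m$. Its edges are
\[
\{a_i,c_{ij}\},\quad\{h,b_j\},\quad\{b_j,b'_j\},\quad\{a_i,a'_i\},\quad\{a'_i,a''_i\},
\]
together with all edges among $b'_1,\dots,b'_m$ and all edges among $a''_1,\dots,a''_m$. Give the label $0$ to $h$ and the $a_i$, the label $\infty$ to the $a'_i$, and the label $j$ to $b_j$ and the $c_{ij}$. Give each $a''_i$ and each $b'_j$ a new label of its own. Let $G$ be the anchoring whose $3m+2$ anchors are single vertices. It is connected and has $m^2+8m+3$ vertices.

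We denote the variable $s_q$ simply by $q$. Let $g\in R$ be the product of $h$ and of the differences $z_{\lambda(q)}-z_{\lambda(q')}$ over the edges $\{q,q'\}$ of the forms $\{b_j,b'_j\}$, $\{b'_j,b'_l\}$ and $\{a''_i,a''_l\}$. Then $KR'_g=\fa R'_g$, where $\fa$ is the squarefree monomial ideal generated by $\mathbf u$ and by
\begin{equation}\label{eq:monomials}
a_ic_{ij}z_j,\quad z_jb_j,\quad b_jb'_j,\quad b'_jb'_l\ (j\ne l),\quad a_ia'_i,\quad a'_ia''_i,\quad a''_ia''_l\ (i\neq l).
\end{equation}
Let $\mathcal X$ be the set of variables in \eqref{eq:monomials}. Call a subset of $\mathcal X$ a \emph{cover} if it contains a factor of each of these monomials. The minimal primes of $\fa$ are generated by $\mathbf u$ and a minimal cover.

We claim that every cover has at least $4m-1$ elements. A cover meets each pair $\{z_j,b_j\}$ and each pair $\{a_i,a'_i\}$, and it misses at most one $b'_j$ and at most one $a''_i$. This accounts for $4m-2$ elements. If there were no others, the cover would miss some $b'_j$, hence contain $b_j$, and hence miss $z_j$. In the same way it would miss some $a_i$. It would also miss $c_{ij}$, which is impossible. This proves the claim. Moreover, each $c_{ij}$ lies in a cover with exactly $4m-1$ elements, namely
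\[
\{c_{ij},b_j,a'_i\}\cup\{z_l,b'_l:l\ne j\}\cup\{a_l,a''_l:l\neq i\}.
\]

Put $k=\lfloor t/(4m-1)\rfloor$; we may assume that $k\ge1$. Let $u$ be the variable of the edge joining $h$ to its anchor, and consider the monomial
\[
\mu=u^{t-(4m-1)k}\prod_{\xi\in\mathcal X}\xi^k.
\]
By the previous paragraph, $\mu\in\fa^{(t)}$, but $\mu/c_{ij}\notin\fa^{(t)}$ for all $i,j$. Let $\fc\subset R'$ be generated by the variables of positive degree at some vertex $c_{ij}$. The only such variables dividing $\mu$ are the $c_{ij}$ themselves. Hence $\mu\notin\fc\,\fa^{(t)}$. Notice also that $g$ is a nonzerodivisor modulo each of the monomial ideals $\fa^{(t)}$ and $\fc\,\fa^{(t)}$. Indeed, their associated primes are contained in the prime $(\mathcal X,\mathbf u)$, which contains no factor of $g$.

Symbolic powers commute with localization and with adjoining variables. Hence Lemma \ref{lem:local} gives $J_G^{(t)}\widetilde S_g=\fa^{(t)}\widetilde S_g$, and applying $D\to\kappa$ yields $\varphi(J_G^{(t)})R'_g=\fa^{(t)}R'_g$. It follows that $\varphi(J_G^{(t)})\subset\fa^{(t)}$, and that for some $p\ge0$ we can write
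\[
g^p\mu=\sum_lr_l\,\varphi(f_l),
\]
where the $f_l$ are $\mathbb Z^{V(G)}$-homogeneous minimal generators of $J_G^{(t)}$ and each summand has the same vertex degree as $g^p\mu$. The degrees of $g^p\mu$ at the vertices $c_{ij}$ add up to $m^2k$. If every $f_l$ had degree less than $m^2k$, then every $r_l$ would lie in $\fc$. This would give $g^p\mu\in\fc\,\fa^{(t)}$ and hence $\mu\in\fc\,\fa^{(t)}$, a contradiction.

The last two assertions follow because $m^2/(4m-1)>m/4$, while $\reg(J_G^t)/t$ tends to $2$.
\end{proof}

\begin{Remark}
Two questions remain open. First, the exponents in Theorem \ref{thm:lower} grow linearly with $n$, and we do not know whether $\reg(S/J_G^t)$ is bounded by a polynomial in $n$ for each fixed $t\ge2$. Second, we have found the order of the largest constant $e(G)$, but not how late the equality $\reg(S/J_G^t)=2t+e(G)$ can start to hold.
\end{Remark}

\end{document}
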